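# Convergence in buffered chemostats with mortality, and a counterexample to competitive exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapaport, Haidar and Harmand proved that, for almost every volume ratio, almost every solution of the buffered chemostat converges to an equilibrium. They assumed one species, unimodal analytic growth and no mortality. We prove convergence of every solution, for all parameter values, for analytic growth functions of any shape, with arbitrary removal rates, in any feed-forward network of tanks. We then show that convergence fails for two species. In particular, two species with increasing concave growth functions, constant yields and a common death rate can coexist on an attracting periodic orbit in a single chemostat. This disproves the competitive exclusion conjecture for increasing growth functions and general removal rates.

## 1. Known and new results

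A *growth function* is a $C^1$ function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu>0$ on $(0,\infty)$. It is *analytic* if it is real analytic on $(0,\infty)$. It is *unimodal* if it is strictly increasing, or strictly increasing and then strictly decreasing. All solutions and equilibria are nonnegative.

### 1.1 Previous work

With a mortality rate $m\ge0$, the buffered chemostat of [1] is
$$
\begin{aligned}
\dot S_1&=\tfrac Dr\big((1-\gamma)S_{in}+\gamma S_2-S_1\big)-\mu(S_1)X_1,\\
\dot X_1&=\tfrac Dr(\gamma X_2-X_1)+(\mu(S_1)-m)X_1,\\
\dot S_2&=\alpha D(S_{in}-S_2)-\mu(S_2)X_2,\\
\dot X_2&=(\mu(S_2)-\alpha D-m)X_2 .
\end{aligned}\tag{1}
$$
Here $r\in(0,1)$ is the volume fraction of the main tank, and $\gamma=\alpha(1-r)\in(0,1]$ is the fraction of the feed that passes through the buffer.

Theorem 1 of [1] treats $m=0$ and analytic unimodal $\mu$. It shows that, for almost every $r$, almost every solution converges to a stable equilibrium, and it identifies these equilibria. It also yields configurations with a globally attracting positive equilibrium. The proof rests on $S_i+X_i\to S_{in}$, which fails when $m>0$. The paper ends by proposing the study of several species.

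The closest later results that I know of are the following.

- Dali-Youcef, Rapaport and Sari [2] treat two tanks in series with mortality, for increasing growth functions.
- Karafyllis, Loko, Krstić and Chaillet [3] treat one tank with mortality. For Haldane growth, feedback control can stabilize it globally if $m<\mu(S_{in})$, and cannot if $m>\mu(S_{in})$.
- Hmidhi and Fekih-Salem [4] determine local stability in a two-tank anaerobic digestion model with non-monotone growth and distinct removal rates. They leave open whether Hopf bifurcations or limit cycles occur.

With several species, the buffer alone is the classical competition model
$$
\dot S=D(S_{in}-S)-\sum_j\mu_j(S)x_j,\qquad \dot x_j=(\mu_j(S)-D_j)x_j. \tag{2}
$$
For increasing $\mu_j$, define $\lambda_j$ by $\mu_j(\lambda_j)=D_j$. The *competitive exclusion conjecture* says that if $\lambda_1<S_{in}$ and $\lambda_1<\lambda_j$ for all $j\neq1$, then $x_j(t)\to0$ for all $j\ne1$ along every positive solution.

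This is known for Monod functions [5], when all $D_j=D$ [6, 7], and under further conditions on the growth functions or removal rates [8, 9, 10]. The general case is a long-standing open problem; see [11] and [12, §4]. I know of no earlier resolution.

### 1.2 Convergence

A *cascade* is a system in $u_i=(S_i,X_i)$, $1\le i\le n$, of the form
$$
\begin{aligned}
\dot S_i&=a_i(u_1,\dots,u_{i-1})-d_iS_i-\mu_i(S_i)X_i,\\
\dot X_i&=c_i(u_1,\dots,u_{i-1})+(\mu_i(S_i)-\delta_i)X_i .
\end{aligned}\tag{3}
$$
The $\mu_i$ are growth functions, and the constants $d_i,\delta_i>0$ are arbitrary. The inputs $a_i,c_i$ are $C^1$ and nonnegative, and $a_i>0$ whenever $S_1,\dots,S_{i-1}>0$. In particular, $a_1>0$ and $c_1\ge0$ are constants.

System (1) is a cascade, with the buffer listed first. So is every single-species network of fed tanks without directed cycles, with mortality or biomass retention. Constant yields are absorbed by rescaling the $X_i$.

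Given values of $u_1,\dots,u_{i-1}$, put
$$
\Delta_i(S)=\mu_i(S)(a_i+c_i-d_iS)-\delta_i(a_i-d_iS).
$$
The equilibria are obtained recursively: $S_i^*$ is any zero of $\Delta_i$ in $(0,a_i/d_i]$, and $X_i^*=(a_i+c_i-d_iS_i^*)/\delta_i$.

**Theorem 1.** *Every cascade has the following properties.*

*(a) It has no nonconstant periodic solution.*

*(b) An equilibrium is exponentially stable if all $\Delta_i'(S_i^*)>0$, and has a positive eigenvalue if some $\Delta_i'(S_i^*)<0$. No equilibrium has a nonzero purely imaginary eigenvalue.*

*(c) Suppose there are finitely many equilibria, as is always the case when the $\mu_i$ are analytic. Then every solution converges to an equilibrium. For almost every initial condition, the limit satisfies $\Delta_i'(S_i^*)\geq0$ for all $i$.*

To specialize to (1), let $(S_2^*,X_2^*)$ be an equilibrium of the buffer. Put $S^0=(1-\gamma)S_{in}+\gamma S_2^*$ and
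$$
P(r,S)=r\mu(S)(S^0+\gamma X_2^*-S)-(D+mr)(S^0-S).
$$
The function $\Delta$ of the main tank is $DP/r^2$.

**Corollary 2.** *Let $\mu$ be any analytic growth function and let $m\ge0$.*

*(i) For all parameter values, every solution of (1) converges to an equilibrium.*

*(ii) Fix $D,S_{in},m,\alpha$. For all but countably many $r$, almost every solution converges to an equilibrium with $\partial_SP(r,S_1^*)>0$. The convergence is exponential if the limit in the buffer is hyperbolic.*

*(iii) Suppose that $\mu$ is unimodal and $\alpha D+m<\mu(S_{in})$. Then the buffer has a unique positive equilibrium; form $P$ with it. One positive equilibrium of (1) attracts all solutions with $X_2(0)>0$ if and only if $P(r,\cdot)$ has exactly one zero in $(0,S^0)$. This holds whenever*
$$
\frac Dr+m>\max_{0\le S\le S_{in}}\Big\{\mu(S)+(S_{in}-S)\max(0,-\mu'(S))\Big\}.\tag{4}
$$

For $m=0$ and $X_2^*>0$, the set $\{S\in(0,S_{in}):P>0\}$ is the set $\Gamma_{\alpha,r}(D)$ of [1]. So (ii) recovers the description in [1] of the limits as left endpoints of its components.

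If $m<\mu(S_{in})$, the hypotheses of (iii), including (4), hold for unimodal $\mu$ and all small $\alpha$ and $r$, whatever $D$ is. If $m>\mu(S_{in})$, washout is exponentially stable in every configuration, by Theorem 1(b). A passive buffer therefore has the same mortality threshold as the feedback control in [3].

Theorem 1 also answers the question in [4].

**Corollary 3.** *The model of [4], recalled in (9), has no limit cycles and no Hopf bifurcations. If its growth functions are analytic, every solution converges to an equilibrium.*

### 1.3 Failure of convergence

**Theorem 4.** *The competitive exclusion conjecture is false. There are constants $D,S_{in},m>0$ and growth functions $\mu_1,\mu_2$ with the following properties, where $D_1=D_2=D+m$.*

- *The function $\mu_1$ is a Monod function, and $\mu_2$ is a bounded rational function.*
- *Both satisfy $\mu_j'>0$ and $\mu_j''<0$ on $[0,\infty)$.*
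- *The break-even concentrations satisfy $\lambda_1<\lambda_2<S_{in}$.*
- *System (2) has a hyperbolic attracting periodic orbit on which $x_1,x_2>0$.*

By hyperbolicity, the orbit survives small changes of the parameters, including changes that make $D_1\ne D_2$. Taking this chemostat as the buffer gives a two-species buffered chemostat in which an open set of solutions does not converge.

Periodic coexistence is known in models where one species can already oscillate alone, such as those with a self-reproducing resource [6] or variable yields [13]. Here neither species can oscillate alone, by Theorem 1. The construction is perturbative and takes $m/D$ large. It does not determine how small this ratio can be.

The restrictions to one species and to feed-forward flow are needed even without mortality.

**Proposition 5.** *Let $m=0$.*

*(a) There is a buffered chemostat with one Haldane species and one Monod species in which almost no solution converges.*

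*(b) There is a ring of three tanks with one Haldane species that has a nonconstant periodic solution.*

Oscillations of two competitors in other two-vessel configurations were reported in [14].

### 1.4 Two standard facts

**(F1)** Consider a bounded solution of $\dot u=f(t,u)$, where $f(t,\cdot)$ converges locally uniformly to a $C^1$ field $f_\infty$ as $t\to\infty$. Its $\omega$-limit set is nonempty, compact and connected, and is a union of complete orbits of $f_\infty$ [15, Theorem 1.8].

**(F2)** For a $C^1$ vector field, the initial conditions whose solutions converge to an equilibrium having an eigenvalue with positive real part form a Lebesgue null set.

Fact (F2) follows from the centre-stable manifold theorem [16, Theorem III.7]. Each such equilibrium has a neighbourhood in which the points that never leave lie in a manifold of positive codimension. Cover these equilibria by countably many such neighbourhoods, and take preimages of the manifolds under the time-$k$ maps, $k\in\mathbb N$.

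## 2. One tank with inflow of biomass

Let $a,d,\delta>0$ and $c\ge0$, and consider
$$
\dot S=a-dS-\mu(S)X,\qquad \dot X=c+(\mu(S)-\delta)X. \tag{5}
$$
Write
$$
S^0=a/d,\qquad \sigma=a-dS,\qquad \beta=\sigma+c,\qquad \Delta=\mu\beta-\delta\sigma,
$$
and let $\Omega=(0,S^0)\times(0,\infty)$.

At an equilibrium, $\sigma=\mu X\geq0$ and $\beta=\delta X$. So the equilibria are the points $(S,\beta/\delta)$ with $S\in[0,S^0]$ and $\Delta(S)=0$. There is at least one, because $\Delta(0)<0\le\Delta(S^0)$. If $\mu$ is analytic there are finitely many, because $\Delta$ is analytic on $(0,\infty)$ and negative near $0$.

### 2.1 A global Lyapunov function

On $\Omega$, define
$$
\xi=\frac{\delta X}{\beta},\qquad \zeta=\frac{\delta\sigma}{\mu\beta}.
$$
Note that $\zeta$ depends only on $S$. Put
$$
l(y)=\Big(1-\frac1y\Big)(dy-\delta),\qquad 
h(S)=\frac1\beta\Big[\frac{\delta^2}{\mu}\big(1-\zeta^{-2}\big)+l(\zeta)\Big],
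$$
and
$$
V=\xi-\ln\xi-\int_{S^0/2}^{S}h .
$$
The term $\xi-\ln\xi$ is Volterra's, and Hsu [5] used such a term for the chemostat. For $c=0$, the ratio $X/(S^0-S)$ is a known coordinate; see for example [3]. The function $V$ is not centred at any equilibrium, so it applies however many equilibria there are.

**Lemma 6.** *Along solutions of (5) in $\Omega$,*
$$
\dot V=-\delta\,\frac{(\zeta-1)^2}{\zeta}-\mu\Big(\frac d\delta+\frac{c}{\sigma\xi\zeta}\Big)(\xi-\zeta)^2. \tag{6}
$$
*In particular, $\dot V<0$ except at equilibria.*

*Proof.* The system is equivalent to
$$
\dot S=-\frac{\mu\beta}{\delta}(\xi-\zeta),\qquad \dot S+\dot X=\beta(1-\xi). \tag{7}
$$
Since $\dot\beta=-d\dot S$, we get
$$
\dot\xi=\delta(1-\xi)+(d\xi-\delta)\dot S/\beta.
$$
With $k(y)=(y-1)^2/y$, it follows that
$$
\frac{\mathrm d}{\mathrm dt}(\xi-\ln\xi)=-\delta k(\xi)+l(\xi)\frac{\dot S}{\beta}.
$$
Substitute the exact identities
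$$
k(\xi)=k(\zeta)+(1-\zeta^{-2})(\xi-\zeta)+\frac{(\xi-\zeta)^2}{\xi\zeta^2},
\qquad
l(\xi)=l(\zeta)+\Big(d-\frac{\delta}{\xi\zeta}\Big)(\xi-\zeta).
$$
Using the first equation of (7), we obtain
$$
\frac{\mathrm d}{\mathrm dt}(\xi-\ln\xi)=-\delta k(\zeta)+h(S)\dot S-\Big[\frac{d\mu}{\delta}+\frac{\delta/\zeta-\mu}{\xi\zeta}\Big](\xi-\zeta)^2 .
$$
Now $\delta/\zeta-\mu=\mu c/\sigma$, which gives (6). The right side of (6) vanishes exactly when $\xi=\zeta=1$. By (7), these points are the equilibria in $\Omega$. ∎

### 2.2 Complete orbits and convergent inputs

**Lemma 7.** *A bounded nonnegative solution of (5) defined on all of $\mathbb R$ either lies in $\Omega$ or is the constant solution $(S^0,0)$. The second case requires $c=0$.*

*Proof.* A zero of $S$ would be a minimum at which $\dot S=a>0$. Hence $S>0$. From $\dot\sigma=-d\sigma+d\mu X$ and boundedness,
$$
\sigma(t)=d\int_{-\infty}^te^{-d(t-\tau)}\mu(S(\tau))X(\tau)\,\mathrm d\tau. \tag{8}
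$$
If $X$ never vanishes, then $\sigma>0$ and the solution lies in $\Omega$. If $X$ vanishes at some time, then $\dot X=c$ must vanish there too. In that case $X\equiv0$, and (8) gives $\sigma\equiv0$. ∎

**Lemma 8.** *Suppose that (5) has finitely many equilibria. Replace $a,c$ in (5) by continuous nonnegative functions $a(t)\to a$ and $c(t)\to c$. Then every solution $u=(S,X)$ converges to an equilibrium of (5).*

*Proof.* The quadrant is forward invariant, and
$$
(S+X)^{\displaystyle\cdot}\le a(t)+c(t)-\min(d,\delta)(S+X).
$$
So $u$ is bounded. Let $L$ be its $\omega$-limit set. By (F1) and Lemma 7, $L\subset\Omega\cup\{(S^0,0)\}$.

We use the following observation twice. Let $W$ be $C^1$ near $L$, and let $\dot W$ denote its derivative along the autonomous field (5).

> If $\min_LW<\ell<\max_LW$, then $L\cap\{W=\ell\}$ contains a point with $\dot W\ge0$ and a point with $\dot W\le0$.

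Indeed, $W(u(t))$ crosses the level $\ell$ upwards and downwards at arbitrarily late times. Limit points of the two kinds of crossing have the stated properties.

*Case 1: $(S^0,0)\in L$.* Then $c=0$ and $\Delta=(\mu-\delta)\sigma$. Since $\Delta$ has finitely many zeros in $[0,S^0]$, the function $\mu-\delta$ has a constant nonzero sign on some interval $I=(S^0-\tau,S^0)$.

Suppose that $L$ contains another point, so that $\max_LX>0$. The only point of $L$ with $X=0$ is $(S^0,0)$. By compactness, for small $\ell>0$ every point of $L\cap\{X=\ell\}$ has $S\in I$. Then $\dot X=(\mu-\delta)\ell$ has a constant nonzero sign on this set. This contradicts the observation with $W=X$. Hence $L=\{(S^0,0)\}$.

*Case 2: $L\subset\Omega$.* If $V$ is not constant on $L$, choose $\ell$ strictly between its extreme values and different from its values at the equilibria. Then $\dot V<0$ on $L\cap\{V=\ell\}$, which contradicts the observation.

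So $V$ is constant on $L$. By invariance and Lemma 6, $L$ consists of equilibria. Being finite and connected, it is a single point. ∎

### 2.3 Linearization

**Lemma 9.** *At an equilibrium of (5), the Jacobian $J$ satisfies $\det J=\Delta'(S)$. If $\det J\ge0$, then $\operatorname{tr}J<0$.*

*Proof.* We have
$$
J=\begin{pmatrix}-d-\mu'X&-\mu\\ \mu'X&\mu-\delta\end{pmatrix},\qquad 
\det J=d(\delta-\mu)+\delta\mu'X.
$$
This determinant equals $\Delta'(S)$ because $\delta X=\beta$.

Suppose that $\det J\ge0$. If $X=0$, then $\mu\le\delta$, so $\operatorname{tr}J\le-d$. If $X>0$, then $\delta-\mu=c/X\ge0$ and
$$
\mu'X\ge-d(\delta-\mu)/\delta>-d.
$$
So the first diagonal entry is negative and the second is nonpositive. ∎

## 3. Proofs of Theorem 1 and its corollaries

**Proof of Theorem 1.** Solutions stay nonnegative. They are bounded, by induction on $i$ and the estimate in the proof of Lemma 8. At any equilibrium of the first $i-1$ blocks, all $S_j^*$ are positive, so $a_i>0$ there.

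(a) In a nonconstant periodic solution, consider the first nonconstant block. It solves an autonomous system (5). By Lemma 7 it lies in $\Omega$, and this contradicts Lemma 6.

(b) The Jacobian is block triangular. By Lemma 9, a diagonal block has two eigenvalues with negative real part if $\Delta_i'>0$. It has one zero and one negative eigenvalue if $\Delta_i'=0$, and real eigenvalues of opposite signs if $\Delta_i'<0$.

(c) If the $\mu_i$ are analytic, each step of the recursion for the equilibria offers finitely many choices, so there are finitely many equilibria.

Now assume only finiteness. Every equilibrium of the first $i$ blocks extends to the whole cascade, since (5) always has an equilibrium. So each planar system arising in the recursion has finitely many equilibria. If $u_1,\dots,u_{i-1}$ converge to an equilibrium of the first $i-1$ blocks, then the inputs of block $i$ converge, and Lemma 8 applies to it. Convergence follows by induction. The last assertion follows from (b) and (F2). ∎

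**Proof of Corollary 2.** Part (i) is Theorem 1(c).

(ii) The buffer has finitely many equilibria, and they do not depend on $r$. Fix one. By Theorem 1, it suffices to show that $P=\partial_SP=0$ has a solution $S>0$ for only countably many $r$.

If $X_2^*=0$, then
$$
P=r(\mu(S)-D/r-m)(S_{in}-S).
$$
A multiple zero requires $D/r+m$ to equal $\mu(S_{in})$ or a critical value of $\mu$. An analytic function has countably many critical values.

If $X_2^*>0$, put $w=\alpha(S_{in}-S_2^*)>0$, so that $S^0=S_{in}-w(1-r)$. Regard $P$ as a polynomial of degree at most two in $r\in\mathbb R$. Its discriminant $(\partial_rP)^2-2P\,\partial_r^2P$ is an analytic function of $S>0$ alone. For $S>S_{in}$ and $r_0=1+(S-S_{in})/w$,
$$
P(0,S)=D(S-S_{in}+w)>0,\qquad P(r_0,S)=r_0\mu(S)\alpha(1-r_0)X_2^*<0.
$$
So the discriminant is positive for $S>S_{in}$, and it therefore has countably many zeros.

Now suppose that $P=\partial_SP=0$ at $(r,S)$.

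- If $\partial_rP=0$ there, then $S$ is a zero of the discriminant. Also, $r$ is a root of the polynomial $\partial_SP(\cdot,S)$, which is nonzero because $\partial_SP(0,S)=D$. This gives countably many $r$.
- The set $\{P=0,\ \partial_rP\ne0\}$ is covered by countably many analytic graphs $r=R(S)$ on which $P=0$. On such a graph, $\partial_SP=0$ means $R'(S)=0$. Then $r$ is a critical value of $R$, which again gives countably many $r$.

(iii) By unimodality, $\mu=\alpha D+m$ has exactly one root in $(0,S_{in})$. If $X_2(0)>0$, the buffer cannot converge to washout, since $\dot X_2/X_2$ would then have a positive limit. So it converges to its positive equilibrium.

The equilibria of (1) above this one are positive, and they correspond to the zeros of $P(r,\cdot)$ in $(0,S^0)$. Together with (i), this proves the equivalence.

Finally, $X_2^*\le S_{in}-S_2^*$, so $0\le S^0+\gamma X_2^*-S\le S_{in}-S$ on $[0,S^0]$. Therefore (4) gives
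$$
r^{-1}\partial_SP=\mu'(S)(S^0+\gamma X_2^*-S)-\mu(S)+D/r+m>0
$$
on this interval, and the zero is unique. ∎

**Proof of Corollary 3.** In the notation of [4], the model is, for $i,j\in\{1,2\}$,
$$
\begin{aligned}
\dot S_1^j&=D_j(S_1^{j-1}-S_1^j)-k_1\mu_1(S_1^j)X_1^j,\\
\dot S_2^j&=D_j(S_2^{j-1}-S_2^j)+k_2\mu_1(S_1^j)X_1^j-k_3\mu_2(S_2^j)X_2^j,\\
\dot X_i^j&=\alpha D_j(X_i^{j-1}-X_i^j)+\mu_i(S_i^j)X_i^j .
\end{aligned}\tag{9}
$$
The parameters and the feed concentrations $S_i^0$ are positive, and $X_i^0=0$. This is a cascade with the four blocks
$$
(S_1^1,k_1X_1^1),\quad (S_2^1,k_3X_2^1),\quad (S_1^2,k_1X_1^2),\quad (S_2^2,k_3X_2^2),
$$
in this order. Apply Theorem 1. ∎

## 4. Proof of Theorem 4

When mortality is large, the chemostat is a weakly damped oscillator. We choose a second species that gains when the amplitude is large, and whose interaction with the first feeds energy into the oscillation. Balancing these effects against the damping produces a periodic orbit. The method is classical averaging, carried out directly on a return map.

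### Step 1. The family

Put $z=(S-1)/(S+1)$ and
$$
\varphi_b(S)=(1+z)(8z^2-2z-b),\qquad f_\varepsilon(S)=\frac{S-1}{S+\varepsilon}.
$$
The constants $b,\kappa>0$ will be fixed in Steps 2 and 3. For small $\eta>0$, let $\varepsilon=\kappa\eta^2$ and
$$
D=\varepsilon,\qquad S_{in}=\frac1\varepsilon,\qquad m=\frac1\varepsilon-\varepsilon,\qquad D_1=D_2=\frac1\varepsilon.
$$
Define
$$
\mu_1(S)=\frac{1+\varepsilon}{\varepsilon}\,\frac{S}{\varepsilon+S}=\frac1\varepsilon+f_\varepsilon(S),\qquad 
\mu_2(S)=\mu_1(S)+\eta\varphi_b(S).
$$
Both functions are rational, bounded on $[0,\infty)$, and zero at $0$. For $\varepsilon\le1$,
$$
\mu_1'\ge(1+S)^{-2},\qquad \mu_1''\le-2(1+S)^{-3}.
$$
Since $\varphi_b$ is a polynomial in $z$, there is a constant $C$ with
$$
|\varphi_b'|\le C(1+S)^{-2},\qquad |\varphi_b''|\le C(1+S)^{-3}.
$$
Hence $\mu_2'>0$ and $\mu_2''<0$ on $[0,\infty)$ for small $\eta$.

We have $\lambda_1=1$. Also $\mu_2(1)=1/\varepsilon-\eta b$, while $\mu_2(2)>1/\varepsilon$ for small $\eta$. So $\lambda_1<\lambda_2<2<S_{in}$.

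For $x_1,x_2>0$, introduce the variables
$$
p=\ln\frac{x_1+x_2}{\varepsilon},\qquad \theta=\frac{x_2}{x_1+x_2},
$$
and write $g=f_\varepsilon(S)+\eta\theta\varphi_b(S)$. Then (2) becomes exactly
$$
\dot S=1-e^p-\varepsilon(S+e^pg),\qquad \dot p=g,\qquad \dot\theta=\eta\,\theta(1-\theta)\varphi_b(S). \tag{10}
$$
On $S>0$, this field is smooth in the variables and in $\eta$, including at $\eta=0$.

### Step 2. The limiting oscillator and the choice of $b$

At $\eta=0$, the variable $\theta$ is constant and
$$
\dot S=1-e^p,\qquad \dot p=f(S):=1-1/S. \tag{11}
$$
This system conserves
$$
E=e^p-1-p+F(S),\qquad F(S)=S-1-\ln S.
$$
Each level $E>0$ is a periodic orbit in $S>0$ surrounding $(1,0)$. Write $\oint_E$ for the time integral over one period, and $\langle\cdot\rangle_E$ for the time average.

Along an orbit, $f=\dot p$ and $F=E-(e^p-1-p)$. So $f$ and $fF$ are time derivatives of functions of $p$, and
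$$
\langle f\rangle_E=\langle fF\rangle_E=0. \tag{12}
$$
Let $\Phi_b(S)=\int_1^S\varphi_b$, and define
$$
A(E)=\oint_E\varphi_b\,\mathrm dt,\qquad 
G(E)=\oint_E\varphi_b\Phi_b\,\mathrm dt,\qquad 
K(E)=\oint_E(Sf+e^pf^2)\,\mathrm dt.
$$
By (12),
$$
K(E)=\oint_E\big((S-1)f+e^pf^2\big)\,\mathrm dt>0.
$$

**Lemma 10.** *There are $b>0$ and $E_*>0$ such that $A(E_*)=0$, $A'(E_*)>0$ and $G(E_*)>0$.*

*Proof.* Since $1+z>0$ for $S>0$, we can define a smooth function of $E>0$ by
$$
B(E)=\frac{\langle(1+z)(8z^2-2z)\rangle_E}{\langle1+z\rangle_E}.
$$
For every $b$,
$$
A(E)=(B(E)-b)\oint_E(1+z)\,\mathrm dt. \tag{13}
$$

Put $s=S-1$ and $\rho=\sqrt{2E}$, and let $\rho\to0$. The linearization of (11) is $\dot s=-p$, $\dot p=s$. With a suitable time origin, $s=\rho\sin t+O(\rho^2)$ over one period, and the period is $2\pi+O(\rho)$. Hence
$$
\langle s^2\rangle_E=\tfrac12\rho^2+O(\rho^3),\qquad \langle s^4\rangle_E=\tfrac38\rho^4+O(\rho^5). \tag{14}
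$$
From $z=s/2-s^2/4+O(s^3)$ and $f=s-s^2+O(s^3)$, we get
$$
(1+z)(8z^2-2z)=-s+2s^2+O(s^3)=-f+s^2+O(s^3).
$$
With (12) and (14), this gives
$$
B(E)=\tfrac12\rho^2+O(\rho^3)=E+O(E^{3/2}). \tag{15}
$$

Now take $b=B(E)$. On the orbit of energy $E$, write $\varphi_b=-f+\psi$ and $\Phi_b=-F+\Psi$. Then
$$
\psi=s^2-b+O(\rho^3),\qquad \Psi=\tfrac13s^3-bs+O(\rho^4).
$$
Also $f=s+O(\rho^2)$, $F=s^2/2+O(\rho^3)$ and $\psi\Psi=O(\rho^5)$. By (12), (14) and (15),
$$
\begin{aligned}
\langle\varphi_b\Phi_b\rangle_E
&=-\langle f\Psi+\psi F\rangle_E+O(\rho^5)\\
&=\tfrac32b\langle s^2\rangle_E-\tfrac56\langle s^4\rangle_E+O(\rho^5)\\
&=\Big(\tfrac38-\tfrac5{16}\Big)\rho^4+O(\rho^5)=\tfrac1{16}\rho^4+O(\rho^5).
\end{aligned}
$$
Both this average and $B(E)$ are therefore positive for all small $E>0$.

By (15) and the mean value theorem, there are arbitrarily small $E_*>0$ with $B'(E_*)>0$. Choose such an $E_*$, small enough, and fix $b=B(E_*)$. Then $G(E_*)>0$, and (13) gives $A(E_*)=0$ and $A'(E_*)>0$. ∎

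From now on $b$ and $E_*$ are fixed. Write $\varphi=\varphi_b$ and $\Phi=\Phi_b$.

### Step 3. The return map

Set
$$
\kappa=\frac{3\,G(E_*)}{16\,K(E_*)}>0,
$$
and define the modified energy
$$
\mathcal E=e^p-1-p+\int_1^Sf_\varepsilon+\eta\theta\,\Phi(S).
$$
Since $\partial_S\mathcal E=g$, along (10) we have the exact identity
$$
\begin{aligned}
\dot{\mathcal E}&=(e^p-1)g+g\dot S+\eta\Phi\dot\theta\\
&=\eta^2\Big[\theta(1-\theta)\varphi\Phi-\kappa\,(Sg+e^pg^2)\Big].
\end{aligned}\tag{16}
$$

Consider the section $\{S=1,\ p<0\}$, with coordinates $E=e^p-1-p$ and $\theta$. On this section, $\mathcal E=E$ for every $\eta$.

At $\eta=0$, the flow is transverse to the section and returns each point to itself after one period. So the return time and the return map $(E,\theta)\mapsto(E_+,\theta_+)$ are smooth in $(E,\theta,\eta)$ near $(E_*,3/4,0)$. Integrating (16) and the last equation of (10) up to the return time gives
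$$
\begin{aligned}
E_+&=E+\eta^2\big[\theta(1-\theta)G(E)-\kappa K(E)+\eta R_1(E,\theta,\eta)\big],\\
\theta_+&=\theta+\eta\big[\theta(1-\theta)A(E)+\eta R_2(E,\theta,\eta)\big],
\end{aligned}
$$
with $R_1$ and $R_2$ smooth.

Put $\eta=\nu^2$ and $E=E_*+\nu v$. Since $A(E_*)=0$, the return map becomes
$$
(v,\theta)\longmapsto(v,\theta)+\nu^3N(v,\theta,\nu). \tag{17}
$$
Here $N$ is smooth near $(0,3/4,0)$, and
$$
N(v,\theta,0)=\Big(\big(\theta(1-\theta)-\tfrac3{16}\big)G(E_*),\ \ \theta(1-\theta)A'(E_*)\,v\Big).
$$
This function vanishes at $(0,3/4)$. Its Jacobian there is
$$
M_0=\begin{pmatrix}0&-\frac12G(E_*)\\[2pt] \frac3{16}A'(E_*)&0\end{pmatrix}.
$$
By Lemma 10, the eigenvalues of $M_0$ are nonzero and purely imaginary.

By the implicit function theorem, $N(\cdot,\cdot,\nu)$ has a zero for every small $\nu>0$. This zero tends to $(0,3/4)$ as $\nu\to0$, and the Jacobian $M_\nu$ at it tends to $M_0$. The zero is a fixed point of (17). It gives a nonconstant periodic solution of (2) with $S,x_1,x_2>0$.

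### Step 4. Stability

The two nontrivial Floquet multipliers of this solution are the eigenvalues of $I+\nu^3M_\nu$. For small $\nu>0$ they are nonreal. So they form a conjugate pair $\Lambda,\bar\Lambda$.

The divergence of the field (2) is
$$
-D-\sum_j\mu_j'(S)x_j+\sum_j(\mu_j(S)-D_j).
$$
The last sum is the time derivative of $\ln(x_1x_2)$, so its integral over the period $T$ is zero. Liouville's formula now gives
$$
|\Lambda|^2=\exp\Big(-\int_0^T\big[D+\mu_1'(S)x_1+\mu_2'(S)x_2\big]\,\mathrm dt\Big)<1.
$$
The orbit is therefore hyperbolic and attracting. This proves Theorem 4. ∎

## 5. Proof of Proposition 5

**(a)** In the two-species version of (1), each species obeys the biomass equations with its own growth function, and the consumption terms are added. Take $m=0$ and
$$
\mu_1(S)=\frac{S}{0.01+S+S^2},\qquad \mu_2(S)=\frac{2.1\,S}{0.05+S},
$$
$$
S_{in}=100,\qquad D/r=2,\qquad \alpha D=1/200,\qquad \gamma=0.45.
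$$
These values correspond to total flow $1$, main volume $1/2$ and buffer volume $90$.

By (F2), it suffices to show that every equilibrium has an eigenvalue with positive real part. The Jacobian is block triangular, so we may examine the two tanks separately.

In the buffer, $\mu_1=1/200$ has exactly one root $\ell_1$ in $(0,100]$. It satisfies $\ell_1<10^{-4}$, and $\mu_1>1/200$ on $(\ell_1,100]$. The root of $\mu_2=1/200$ is $\ell_2=1/8380>\ell_1$.

A buffer equilibrium without species 1 has substrate level $\ell_2$ or $100$. It therefore has the positive eigenvalue $\mu_1-1/200$. The only other buffer equilibrium has substrate level $\ell_1$, species 1 at level $100-\ell_1$, and no species 2.

Above this last equilibrium, the main-tank variables $(S,x_1,x_2)$ satisfy
$$
\dot x_1=c+(\mu_1(S)-2)x_1,\qquad \dot x_2=(\mu_2(S)-2)x_2,\qquad \dot Z=2(100-Z),
$$
where $Z=S+x_1+x_2$ and $c=0.9(100-\ell_1)\in(89.9,90)$. At an equilibrium, $Z=100$. Also $x_1=c/(2-\mu_1(S))<90$, because $\mu_1<1$.

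If $x_2=0$, then $S>10$, and $\mu_2(S)-2$ is a positive eigenvalue.

If $x_2>0$, then $S=1$, $x_1\in(59,60)$ and $x_2\in(39,40)$. We have $\mu_1'(1)<-0.24$ and $\mu_2'(1)=2/21<0.1$. On the invariant plane $Z=100$, the trace of the Jacobian is
$$
\mu_1(1)-2-\mu_1'(1)x_1-\mu_2'(1)x_2>-2+0.24\cdot59-0.1\cdot40>0.
$$
So this equilibrium also has an eigenvalue with positive real part.

**(b)** Take a Haldane chemostat with a positive equilibrium $u^*=(S^*,X^*)$ at which $\mu'(S^*)<0$. Its eigenvalues there are $-D$ and $\chi=-\mu'(S^*)X^*>0$.

Join three copies in a ring with circulation rate $q$. This adds $q(u_{i-1}-u_i)$ to $\dot u_i$, with indices modulo $3$. The eigenvalues at $(u^*,u^*,u^*)$ are
$$
-D+q(\omega-1)\quad\text{and}\quad \chi+q(\omega-1),\qquad \omega^3=1.
$$
At $q=2\chi/3$, one simple nonreal pair crosses the imaginary axis with nonzero speed, and no other eigenvalue lies on that axis. Hopf's bifurcation theorem gives nonconstant positive periodic solutions for some $q$ at or near $2\chi/3$. ∎
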